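\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{assumptionA}{Assumption A}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\vv}{\upsilon}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Weyl's law\\ for singular Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chitour, Prandi and Rizzi proved the Weyl law
\[
N(\lambda)\sim \frac{\omega_n}{(2\pi)^n}\lambda^{n/2}\vv(\lambda)
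\]
for a class of non-complete Riemannian manifolds whose curvature may be unbounded and whose volume may be infinite. Here $\vv(\lambda)$, assumed to be slowly varying, is the volume of the set of points at distance at least $\lambda^{-1/2}$ from the singularity. We give a short variational proof, by averaging Dirichlet--Neumann bracketing over all balls whose radius is a small fixed fraction of the distance from the singularity. It rests on Rauch's comparison theorem and on Weyl's law for the Euclidean unit ball. It needs neither heat kernels nor a partition of the manifold, and it shows that the smoothness assumption on the distance from the singularity can be dropped. We also shorten the construction of metrics with prescribed $\vv$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $N(\lambda)$ count the eigenvalues of the Laplacian that do not exceed $\lambda$, and let $\omega_n$ be the volume of the unit ball of $\R^n$. On a compact $n$-dimensional Riemannian manifold $M$, Weyl's law states that
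\[
N(\lambda)\sim\frac{\omega_n}{(2\pi)^n}\vol(M)\,\lambda^{n/2},\qquad \lambda\to\infty .
\]
The main theorem of Chitour, Prandi and Rizzi \cite{CPR} extends this formula to a class of singular metrics, with $\vol(M)$ replaced by the volume of the region lying at least one wavelength away from the singularity. The purpose of this paper is to give an elementary proof of their theorem.

\subsection{The Grushin collar model}

The method is suggested by an example. Take an open disc with a metric that, on a collar $(0,1)\times\mathbb S^1$ of its boundary $\{x=0\}$, is the Grushin metric
\[
g=dx^2+x^{-2}dz^2 .
\]
The curvature is $-2/x^2$ and the total area is infinite. However, the local dilations $(x,z)\mapsto(sx,s^2z)$ are homotheties. For fixed small $\eps$, the balls of center $(x,z)$ and radius $\eps x$ are therefore rescaled copies of one almost Euclidean disc, however small $x$ is.

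At energy $\lambda$, such a ball obeys the Euclidean Weyl law if $x\gg\lambda^{-1/2}$, and Hardy's inequality keeps the eigenfunctions away from it if $x\ll\lambda^{-1/2}$. The region where $x$ is comparable to $\lambda^{-1/2}$ has bounded area, whereas the complement of $\{x<\lambda^{-1/2}\}$ has area $\pi\log\lambda+O(1)$. One expects $N(\lambda)\sim\frac14\lambda\log\lambda$. To prove it, one only needs a way of adding up the contributions of overlapping balls without losing a constant factor.

\subsection{Setting and main results}

Throughout, $(\M,g)$ is a non-complete $n$-dimensional Riemannian manifold, and $\delta$ is the distance from its metric boundary, that is, from the points added in the metric completion. The hypotheses of \cite{CPR} are as follows.

\begin{assumptionA}
There are constants $\eps_0,c,C>0$ such that, on $U=\{\delta<\eps_0\}$,
\begin{itemize}
\item[(a)] $\delta$ is smooth;
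\item[(b)] $\Hess(\delta)\le0$;
\item[(c)] $|\Sec|\le C\delta^{-2}$;
\item[(d)] $\inj\ge c\,\delta$.
\end{itemize}
\end{assumptionA}

We denote by $-\Delta$ the Friedrichs Laplacian. Its quadratic form is $Q(u)=\int_\M|\nabla u|^2d\mu_g$, defined on the closure $H^1_0(\M)$ of $C_c^\infty(\M)$. Its counting function is $N$, and
\[
\vv(\lambda):=\vol\{\delta\ge\lambda^{-1/2}\}.
\]
The function $\vv$ is called \emph{slowly varying} if $\vv(a\lambda)/\vv(\lambda)\to1$ as $\lambda\to\infty$, for each $a>0$. The following is \cite[Thm.~1.1]{CPR}, apart from its last sentence. It is proved in Section~\ref{s:exact}.

\begin{theorem}\label{t:main}
Suppose that $\M$ has compact metric completion, that Assumption A holds, and that $\vv$ is slowly varying. Then $-\Delta$ has discrete spectrum, and
\[
\lim_{\lambda\to\infty}\frac{N(\lambda)}{\lambda^{n/2}\vv(\lambda)}=\frac{\omega_n}{(2\pi)^n}.
\]
The same holds if {\rm(a)} and {\rm(b)} are replaced by the weaker condition
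\begin{equation}\label{eq:super}
\Delta\delta\le0\quad\text{on $U$, in the sense of distributions.}
\end{equation}
\end{theorem}

\begin{rmk}
The last sentence answers the question, raised in \cite[Rmk.~1.9]{CPR}, of whether (a) can be removed when (b) is read distributionally.
\end{rmk}

The principal application in \cite{CPR} is that every non-decreasing slowly varying function occurs in such a law \cite[Thm.~1.2]{CPR}. We include a short derivation in Section~\ref{s:prescribed}.

\begin{theorem}\label{t:converse}
Let $M$ be a closed connected manifold of dimension $n\ge2$, and let $S$ be a non-empty closed submanifold of positive codimension. For each non-decreasing slowly varying $\ell:(0,\infty)\to(0,\infty)$, there is a metric on $M\setminus S$, with compact completion and satisfying Assumption A, for which $N(\lambda)\sim\frac{\omega_n}{(2\pi)^n}\lambda^{n/2}\ell(\lambda)$.
\end{theorem}

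\subsection{Averaged bracketing for Riesz means}

Classical bracketing compares counting functions and requires disjoint pieces. We work instead with the Riesz mean
\[
R(\lambda):=\sum_j(\lambda-\lambda_j)_+=\int_{-\infty}^\lambda N(s)\,ds ,
\]
where the $\lambda_j$ are the eigenvalues of $-\Delta$. For this quantity the pieces may overlap, provided that they cover the manifold evenly. Let $\beta_k^-$ and $\beta_k^+$ be the Dirichlet and Neumann eigenvalues of the Euclidean unit ball, and set $R^\pm(s):=\sum_k(s-\beta_k^\pm)_+$ for $s\in\R$. The following estimate, proved in Section~\ref{s:bracketing}, is the core of the argument. It requires no hypothesis on $\vv$.

\begin{theorem}\label{t:bracketing}
Suppose that $\M$ has compact metric completion and satisfies {\rm(c)}, {\rm(d)} and \eqref{eq:super}. Then $-\Delta$ has discrete spectrum. For every $\theta>1$ there are $\eps,\eta,b>0$ such that, with $r:=\eps\delta$, for all $\lambda>0$,
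\begin{align}
R(\theta\lambda)&\ge I^-(\lambda):=\int_\M\frac{R^-(\lambda r^2)}{\omega_n r^{n+2}}\,d\mu_g,\label{eq:lower}\\
R(\theta^{-4}\lambda-b)&\le I^+(\lambda):=\int_\M\frac{R^+(\lambda r^2-\eta)}{\omega_n r^{n+2}}\,d\mu_g.\label{eq:upper}
\end{align}
\end{theorem}

The shift $\eta$ is obtained by spending a small fraction of the energy on Hardy's inequality. It suppresses the Neumann zero modes of the balls close to the singularity. As a result, both integrals have the form $\lambda^{1+n/2}\int_\M F(\lambda\delta^2)\,d\mu_g$, where $F$ vanishes near zero and has the same limit at infinity in the two cases. When $\vv$ is slowly varying only this limit matters, and Theorem~\ref{t:main} follows.

\subsection{Structure of the paper}

Section~\ref{s:geometry} contains two preliminary lemmas, and Section~\ref{s:bracketing} the proof of Theorem~\ref{t:bracketing}. The proof of Theorem~\ref{t:main} ends in Section~\ref{s:exact}. Section~\ref{s:prescribed} is needed only for Theorem~\ref{t:converse}.

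\subsection{Notation and quoted results}

Functions are real valued, eigenvalues are repeated according to multiplicity, and $B(p,s)$ is the open metric ball. The manifold $\M$ is smooth and has no boundary in the manifold sense. It need not be connected. If $\delta=\infty$ on some component, we replace $\delta$ by $\min\{\delta,\eps_0\}$, which changes neither $U$ nor $\vv(\lambda)$ for large $\lambda$.

Besides the spectral theorem and the min-max principle, we use two classical results.

\paragraph{Rauch's comparison theorem} (see \cite[Ch.~1]{CE}). If $|\Sec|\le K$ along the geodesic $\exp_p(tv)$, $0\le t\le1$, and $s:=\sqrt K|v|<\pi$, then
\begin{equation}\label{eq:rauch}
\frac{\sin s}{s}\,|w|\le|d_v\exp_p(w)|\le\frac{\sinh s}{s}\,|w|,\qquad\forall w\in T_p\M .
\end{equation}

\paragraph{Weyl's law for the Euclidean unit ball} (see \cite[Ch.~VI]{CH}, \cite[Ch.~3]{FLW}). As $s\to\infty$, one has $\#\{k:\beta_k^\pm\le s\}\sim(2\pi)^{-n}\omega_n^2s^{n/2}$. Upon integration,
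\begin{equation}\label{eq:ball}
\lim_{s\to\infty}\frac{R^\pm(s)}{\omega_ns^{\alpha}}=L,\qquad\text{where}\quad\alpha:=1+\frac n2,\quad L:=\frac{\omega_n}{\alpha(2\pi)^n}.
\end{equation}

\subsection{Other approaches and sources of the method}

\paragraph{The original proof.} To our knowledge, the only earlier proof of Theorem~\ref{t:main} under Assumption A is the one in \cite{CPR}. It cuts $\M$ into three regions depending on $\lambda$. The inner region is handled by a Weyl law with uniform remainder for manifolds with convex boundary. This in turn rests on doubling and smoothing the manifold, on Gromov--Hausdorff stability and comparison theorems for heat kernels, on the Li--Yau estimate, and on Freud's Tauberian theorem. The intermediate region needs a separate argument, which includes an injectivity radius bound for the level sets of $\delta$. None of these tools is used here, and we do not recover the remainder estimates, which have their own interest. We do take from \cite{CPR} two ideas: Hardy's inequality excludes the region $\delta\ll\lambda^{-1/2}$, and slow variation makes the transition region negligible.

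\paragraph{Bracketing on partitions.} Colin de Verdi\`ere, Dietze, de Hoop and Tr\'elat \cite{CDHT} found the Weyl asymptotics of metrics that blow up like a power of a boundary defining function. For variable exponents that are at most critical, Colin de Verdi\`ere, Dietze and Tr\'elat \cite{CDT} prove a law of the same form as Theorem~\ref{t:main}. They too reduce to rescaled Euclidean domains, but through a normal form specific to those metrics and a triangulation of the boundary. For Schr\"odinger operators on complete manifolds of unbounded geometry, Braverman, Dai and Yan \cite{BDY} combine an adapted partition with heat kernel expansions and a quantitative Tauberian theorem.

\paragraph{Continuous localization.} The work closest to ours in method is that of Frank and Geisinger \cite{FG} on Euclidean domains, which builds on Solovej and Spitzer \cite{SS}. They localize Riesz means to a continuum of balls, with radius $r$ depending on the distance from the boundary and with weight $r^{-n}$. We borrow this idea. They use a smooth partition of unity and estimate the localization error, whereas we restrict functions to the balls and use Dirichlet and Neumann eigenfunctions. The combination of an eigenfunction expansion with Bessel's inequality in Section~\ref{s:bracketing} goes back to Berezin \cite{Ber} and Kr\"oger \cite{Kro}; Harrell and Stubbe \cite{HS} formalized it as the averaged variational principle. The passage from $R$ to $N$ is also standard, see for example \cite{Gei}.

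\section{Geometry at the scale of the singularity}\label{s:geometry}

In this section and the next, $\M$ satisfies the hypotheses of Theorem~\ref{t:bracketing}. The function $\delta$ is positive and $1$-Lipschitz. For $t>0$ the set $\{\delta\ge t\}$ is closed in the completion, hence compact. In particular, geodesics issuing from $p$ exist up to length $\delta(p)$. Given $\eps>0$, set
\[
r:=\eps\delta,\qquad B_p:=B(p,r(p)),\qquad dm:=\frac{d\mu_g}{\omega_nr^n},
\]
and let $\lambda_k^-(B_p)$ and $\lambda_k^+(B_p)$ be the Dirichlet and Neumann eigenvalues of $B_p$. The first lemma says that these balls are almost Euclidean and cover $\M$ almost evenly.

\begin{lemma}\label{l:balls}
For every $\theta>1$ there is $\eps\in(0,1)$ such that, for all $p\in\M$ and all $k$,
\begin{equation}\label{eq:eig}
\theta^{-1}\beta_k^\pm\le r(p)^2\lambda_k^\pm(B_p)\le\theta\beta_k^\pm,
\end{equation}
and, for every measurable function $h\ge0$,
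\begin{equation}\label{eq:cover}
\theta^{-1}\int_\M h\,d\mu_g\le\int_\M\Big(\int_{B_p}h\,d\mu_g\Big)dm(p)\le\theta\int_\M h\,d\mu_g .
\end{equation}
\end{lemma}

\begin{proof}
By (c), (d) and the compactness of $\{\delta\ge\eps_0\}$, there is $\kappa\in(0,1)$ such that $\inj\ge\kappa\delta$ and $|\Sec|\le(\kappa\delta)^{-2}$ on all of $\M$. Let $\eps<\kappa/4$. Below, the constants in $O(\eps)$ depend only on $n$ and $\kappa$.

The ball $B(p,2r(p))$ lies within the injectivity radius from $p$. On this ball $\delta\ge\delta(p)/2$, so that $|\Sec|\le4(\kappa\delta(p))^{-2}$. Thus \eqref{eq:rauch} applies with $s\le4\eps/\kappa$ and gives, in the sense of quadratic forms,
\begin{equation}\label{eq:flat}
\exp_p^*g=(1+O(\eps))\,g_p\qquad\text{on }\{v\in T_p\M:|v|<2r(p)\}.
\end{equation}
Hence the map $y\mapsto\exp_p(r(p)y)$ identifies the spaces $H^1_0$ and $H^1$ of the unit ball with those of $B_p$, and it multiplies Rayleigh quotients by $(1+O(\eps))r(p)^{-2}$. For small $\eps$, the min-max principle gives \eqref{eq:eig}.

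By Tonelli's theorem, the middle term of \eqref{eq:cover} equals $\int_\M h(q)\,m(A_q)\,d\mu_g(q)$, where $A_q:=\{p:d(p,q)<r(p)\}$. Since $|r(p)-r(q)|\le\eps\,d(p,q)$, we have
\[
B\Big(q,\frac{r(q)}{1+\eps}\Big)\subset A_q\subset B\Big(q,\frac{r(q)}{1-\eps}\Big),
\]
and $r=(1+O(\eps))r(q)$ on $A_q$. By \eqref{eq:flat}, both of these balls have volume $(1+O(\eps))\omega_nr(q)^n$. Therefore $m(A_q)=1+O(\eps)$, which gives \eqref{eq:cover} for small $\eps$.
\end{proof}

The second lemma is a global form of the Hardy inequality used in \cite{CPR}, and it is proved by the usual completion of a square. It is the only place where \eqref{eq:super} enters. From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\M,d\mu_g)$.

\begin{lemma}[Hardy inequality]\label{l:hardy}
There is $b>0$ such that
\[
\frac14\int_\M\frac{u^2}{\delta^2}\,d\mu_g\le Q(u)+b\|u\|^2,\qquad\forall u\in H_0^1(\M).
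\]
\end{lemma}

\begin{proof}
By Fatou's lemma we may take $u\in C_c^\infty(\M)$. We have $|\nabla\delta|=1$ a.e.\ on $U$, because $\delta$ is $1$-Lipschitz and its minimum on the sphere of small radius $s$ around $p\in U$ is $\delta(p)-s$. Fix a smooth $f\ge0$ on $(0,\infty)$ with $f(t)=1/t$ near $0$ and $f(t)=0$ for $t\ge\eps_0/2$.

Condition \eqref{eq:super} means that $\int g(\nabla\delta,\nabla\psi)\,d\mu_g\ge0$ for all $0\le\psi\in C_c^\infty(U)$. By mollification, this extends to Lipschitz $\psi\ge0$ with compact support in $U$. Using it with $\psi=u^2f(\delta)$, we find
\begin{align*}
0&\le\int_\M\Big|\nabla u-\frac12uf(\delta)\nabla\delta\Big|^2d\mu_g+\frac12\int_\M g\big(\nabla\delta,\nabla(u^2f(\delta))\big)\,d\mu_g\\
&=Q(u)+\int_\M\Big(\frac{f(\delta)^2}{4}+\frac{f'(\delta)}{2}\Big)u^2\,d\mu_g .
\end{align*}
The function $f(t)^2/4+f'(t)/2+1/(4t^2)$ vanishes near $0$ and tends to $0$ at infinity. It is thus bounded above by some $b>0$, and the claim follows.
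\end{proof}

\section{Dirichlet--Neumann bracketing on overlapping balls}\label{s:bracketing}

Here we prove Theorem~\ref{t:bracketing}. Consider a closed non-negative form $q$ on a Hilbert space $H$, with an orthonormal eigenbasis $(e_k)$ and eigenvalues $\sigma_k\to\infty$. For $u$ in the form domain and $s\in\R$,
\begin{equation}\label{eq:basic}
s\|u\|_H^2-q(u)=\sum_k(s-\sigma_k)\langle u,e_k\rangle_H^2\le\sum_k(s-\sigma_k)_+\langle u,e_k\rangle_H^2 .
\end{equation}
We use this twice: on $B_p$ with test functions coming from $\M$, and on $\M$ with test functions coming from $B_p$.

\begin{proof}[Proof of Theorem~\ref{t:bracketing}]
Fix $\theta>1$. Take $\eps$ from Lemma~\ref{l:balls} and $b$ from Lemma~\ref{l:hardy}, and put $\eta:=(\theta-1)\eps^2/16$. Write $\|u\|_p^2:=\int_{B_p}u^2d\mu_g$ and $Q_p(u):=\int_{B_p}|\nabla u|^2d\mu_g$. Functions in $L^2(B_p)$ are extended by zero to $\M$.

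\medskip\noindent\textbf{Step 1. Localization of the energy.}
Let $u\in H_0^1(\M)$ with $\|u\|=1$. On $B_p$ we have $\delta\le2\delta(p)$, that is, $r(p)^{-2}\le4\eps^{-2}\delta^{-2}$. By \eqref{eq:cover} and Lemma~\ref{l:hardy},
\[
\int_\M\Big(Q_p(u)+\frac{\eta}{r(p)^2}\|u\|_p^2\Big)dm(p)\le\theta Q(u)+\frac{\theta(\theta-1)}{4}\int_\M\frac{u^2}{\delta^2}\,d\mu_g\le\theta^2\big(Q(u)+b\big).
\]
Moreover $\theta^{-1}\le\int_\M\|u\|_p^2\,dm(p)\le\theta$, again by \eqref{eq:cover}. Setting $s(p):=\theta^{-1}\lambda-\eta\,r(p)^{-2}$, we obtain
\begin{equation}\label{eq:local}
\theta^2\big(\theta^{-4}\lambda-b-Q(u)\big)\le\int_\M\big(s(p)\|u\|_p^2-Q_p(u)\big)\,dm(p).
\end{equation}

\medskip\noindent\textbf{Step 2. Upper bound and discreteness.}
Let $u_1,\dots,u_J\in H^1_0(\M)$ be orthonormal in $L^2(\M)$. Fix $p$, and apply \eqref{eq:basic} to the Neumann form of $B_p$ and to the restrictions of the $u_j$. For each normalized Neumann eigenfunction $e_k$, Bessel's inequality in $L^2(\M)$ gives $\sum_j\langle u_j,e_k\rangle^2\le1$. Hence
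\[
\sum_{j=1}^J\big(s(p)\|u_j\|_p^2-Q_p(u_j)\big)\le\sum_k\big(s(p)-\lambda_k^+(B_p)\big)_+\le\frac{R^+(\lambda r(p)^2-\eta)}{\theta\,r(p)^2},
\]
where the last inequality uses \eqref{eq:eig} and $\theta\eta\ge\eta$. Integrating with respect to $m$ and using \eqref{eq:local}, we get
\begin{equation}\label{eq:family}
\sum_{j=1}^J\big(\theta^{-4}\lambda-b-Q(u_j)\big)\le\theta^{-3}I^+(\lambda)\le I^+(\lambda).
\end{equation}
The integral $I^+(\lambda)$ is finite, since its integrand is continuous and vanishes outside the compact set $\{\lambda r^2\ge\eta\}$.

Given $\Lambda>0$, take the $u_j$ in the spectral subspace of $-\Delta$ for $[0,\Lambda]$, and choose $\lambda$ with $\theta^{-4}\lambda-b=\Lambda+1$. Then \eqref{eq:family} gives $J\le I^+(\lambda)$. So this subspace has finite dimension, and the spectrum is discrete. Let $(\phi_j)$ be an orthonormal eigenbasis, with eigenvalues $\lambda_j$. For arbitrary $\lambda>0$, applying \eqref{eq:family} to the $\phi_j$ with $\lambda_j<\theta^{-4}\lambda-b$ gives \eqref{eq:upper}.

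\medskip\noindent\textbf{Step 3. Lower bound.}
Fix $p$, and let $w_k\in H^1_0(B_p)\subset H^1_0(\M)$ be the orthonormal Dirichlet eigenfunctions of $B_p$ with $\lambda_k^-(B_p)<\theta\lambda$. Apply \eqref{eq:basic} to the form $Q$, with $u=w_k$ and $s=\theta\lambda$, and sum over $k$. Bessel's inequality in $L^2(B_p)$ gives $\sum_k\langle w_k,\phi_j\rangle^2\le\|\phi_j\|_p^2$. Together with \eqref{eq:eig}, this yields
\[
\theta\,\frac{R^-(\lambda r(p)^2)}{r(p)^2}\le\sum_k\big(\theta\lambda-\lambda_k^-(B_p)\big)_+\le\sum_j(\theta\lambda-\lambda_j)_+\|\phi_j\|_p^2 .
\]
We integrate the two outer terms with respect to $m$. By \eqref{eq:cover}, we get $\theta I^-(\lambda)\le\theta R(\theta\lambda)$, which is \eqref{eq:lower}.
\end{proof}

\section{Weyl's law under slow variation}

\subsection{The exact asymptotics}\label{s:exact}

The next lemma evaluates the integrals $I^\pm$.

\begin{lemma}\label{l:slow}
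Suppose that $\vv$ is slowly varying. Let $F:(0,\infty)\to\R$ be continuous, equal to zero on some interval $(0,a)$, and such that $F(s)\to L$ as $s\to\infty$. Then
\[
\lim_{\lambda\to\infty}\frac1{\vv(\lambda)}\int_\M F(\lambda\delta^2)\,d\mu_g=L .
\]
\end{lemma}

\begin{proof}
The function $F$ is bounded, and $\vol\{\lambda\delta^2\ge s\}=\vv(\lambda/s)$. Thus, for $A>a$,
\[
\Big|\int_\M F(\lambda\delta^2)\,d\mu_g-L\vv(\lambda/A)\Big|\le\vv(\lambda/A)\sup_{s\ge A}|F(s)-L|+\big(\vv(\lambda/a)-\vv(\lambda/A)\big)\sup|F| .
\]
Divide by $\vv(\lambda)$, let $\lambda\to\infty$, and then let $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Conditions (a) and (b) imply \eqref{eq:super}, so Theorem~\ref{t:bracketing} applies under either set of hypotheses. In particular the spectrum is discrete. Fix $\theta>1$. By \eqref{eq:ball}, and since $\beta_1^->0$ and $\eta>0$, Lemma~\ref{l:slow} applies to
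\[
F^-(s):=\frac{R^-(\eps^2s)}{\omega_n(\eps^2s)^\alpha}\qquad\text{and}\qquad F^+(s):=\frac{R^+(\eps^2s-\eta)}{\omega_n(\eps^2s)^\alpha}.
\]
It gives
\[
I^\pm(\lambda)=\lambda^\alpha\int_\M F^\pm(\lambda\delta^2)\,d\mu_g\sim L\lambda^\alpha\vv(\lambda).
\]
By \eqref{eq:lower} and \eqref{eq:upper}, we have $I^-(\lambda/\theta)\le R(\lambda)\le I^+(\theta^5\lambda)$ as soon as $\theta\lambda-b\ge\lambda$. Since $\vv$ is slowly varying, all limit points of $R(\lambda)/(\lambda^\alpha\vv(\lambda))$ as $\lambda\to\infty$ lie in $[\theta^{-\alpha}L,\theta^{5\alpha}L]$. Letting $\theta\downarrow1$, we conclude that
\[
R(\lambda)\sim L\lambda^\alpha\vv(\lambda).
\]

Finally, $R$ is a primitive of the non-decreasing function $N$. For $0<h<1$, therefore,
\[
\frac{R(\lambda)-R((1-h)\lambda)}{h\lambda}\le N(\lambda)\le\frac{R((1+h)\lambda)-R(\lambda)}{h\lambda}.
\]
After division by $\lambda^{n/2}\vv(\lambda)$, the outer terms converge as $\lambda\to\infty$ to $L(1-(1-h)^\alpha)/h$ and $L((1+h)^\alpha-1)/h$. As $h\downarrow0$, both tend to $\alpha L=\omega_n/(2\pi)^n$.
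\end{proof}

\subsection{Prescribing the asymptotics}\label{s:prescribed}

As in \cite{CPR}, we use a warped product near $S$. There the warping function comes from the theory of de Haan classes. A single convolution suffices instead; smoothing by convolution is a familiar device in regular variation, cf.\ \cite[Sec.~1.8]{BGT}.

\begin{proof}[Proof of Theorem~\ref{t:converse}]
Set $W(t):=\ell(e^{2t})$ for $t\ge0$ and $W(t):=0$ for $t<0$. Then $W$ is non-decreasing, and $W(t+s)/W(t)\to1$ as $t\to\infty$, for each $s$. In particular $W(t+1)\le e^{1/2}W(t)$ for large $t$. By iteration, $W(t+s)\le e^{(1+|s|)/2}W(t)$ for large $t$ and all $s\in\R$.

The kernel $k(t):=1/(\pi\cosh t)$ has integral $1$ and satisfies $|k'|\le k$ and $|k^{(j)}|\le C_jk$ for all $j$. The function $V:=k*W$ is smooth, and $V(t)\sim W(t)$ as $t\to\infty$ by dominated convergence. Its derivative is $a:=k*dW$, where $dW$ is a non-zero positive measure. Hence
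\begin{equation}\label{eq:a}
a>0,\qquad|a'|\le a,\qquad|a^{(j)}|\le C_ja .
\end{equation}

Identify a punctured tubular neighborhood of $S$ with $(0,2)\times Z$, where $Z$ is the normal sphere bundle of $S$, and fix a metric $\hat g$ of volume $1$ on $Z$. Let $g$ be any metric on $\M:=M\setminus S$ such that, on $(0,1]\times Z$,
\[
g=dx^2+f(x)^2\hat g,\qquad f(x)^{n-1}:=\frac{a(\log(1/x))}{x}.
\]
For each small $s>0$, every point is within distance $s$ of the compact set $\M\setminus\{x<s\}$, so the completion is compact. On the collar $\delta=x$, which gives (a). By \eqref{eq:a}, the function $e^ta(t)$ is non-decreasing. Thus $f'\le0$ and $\Hess(\delta)=ff'\hat g\le0$, which is (b).

To check (c) and (d), fix $(x_0,z_0)$ with $x_0$ small, and take $\hat g$-normal coordinates $z$ at $z_0$. Substituting $x=x_0(1+y_0)$ and $z=x_0y'/f(x_0)$, with $y'=(y_1,\dots,y_{n-1})$, we get
\[
x_0^{-2}g=dy_0^2+\frac{f(x_0(1+y_0))^2}{f(x_0)^2}\sum_{i,j=1}^{n-1}\hat g_{ij}\Big(\frac{x_0y'}{f(x_0)}\Big)dy_i\,dy_j,\qquad|y|<\frac12 .
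\]
Here $f(x_0)\ge f(1)>0$. By \eqref{eq:a}, each derivative of positive order of $\log f$ with respect to $\log x$ is bounded. Hence the matrix of $x_0^{-2}g$, its inverse, and each of its derivatives are bounded uniformly in $(x_0,z_0)$. So the curvature of this metric at $y=0$ is uniformly bounded. By the geodesic equation and the inverse function theorem, its injectivity radius at $y=0$ is uniformly bounded below. Scaling back gives (c) and (d).

For $\lambda\ge1$, integration of $f^{n-1}$ gives $\vv(\lambda)=V(\tfrac12\log\lambda)+\mathrm{const}$, and $V(\tfrac12\log\lambda)\sim\ell(\lambda)$. If $\ell$ is unbounded, then $\vv\sim\ell$. Otherwise $\vv$ and $\ell$ have finite positive limits, which we make equal by multiplying $g$ by a constant. In both cases Theorem~\ref{t:main} applies and gives the result.
\end{proof}

\end{document}
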